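# Hazard-free formulas beat the multiplexer: a universal bound of (5/2)ⁿ·poly(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Huffman's work of 1957, every general construction of hazard-free formulas for $n$-variable Boolean functions has had worst-case size $3^{n-o(n)}$ or more. The best one goes through the multiplexer, for which this exponent is optimal. Ikenmeyer, Komarath and Saurabh left open whether all $n$-variable functions are exponentially easier than the multiplexer. We prove that they are: every function has a hazard-free formula of size $O(n^2(5/2)^n)$, and three levels of gates suffice for the base $5/2$. We also show that removing all hazards from a formula increases its size by a factor of at most $2^{n+o(n)}$. Hazard-free formulas are connecting formulas in the sense of Blomet and Égré's factorization of strict-tolerant consequence.

## 1. Introduction

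### The problem

A *formula* is a binary tree of $\wedge$ and $\vee$ gates with literals at the leaves. Its *size* $|F|$ is its number of leaves. We evaluate formulas in strong Kleene logic, with values $0$, $\mathsf u=\tfrac12$ and $1$, where $\wedge=\min$, $\vee=\max$ and $\neg x=1-x$.

For $\alpha\in\{0,\mathsf u,1\}^n$, let $U(\alpha)=\{i:\alpha_i=\mathsf u\}$. Let $Q(\alpha)\subseteq\{0,1\}^n$ be the subcube of points that agree with $\alpha$ outside $U(\alpha)$. The *dimension* of $\alpha$ is $|U(\alpha)|$.

Throughout, $f:\{0,1\}^n\to\{0,1\}$ is nonconstant, and
$$S=f^{-1}(1),\qquad T=f^{-1}(0).$$
We call $\alpha$ an *implicant* if $Q(\alpha)\subseteq S$, and an *implicate* if $Q(\alpha)\subseteq T$. A formula $F$ is a *hazard-free* formula for $f$ if
$$F(\alpha)=1\text{ for every implicant }\alpha,\qquad F(\beta)=0\text{ for every implicate }\beta. \tag{1}$$
Thus $F$ computes $f$, and its output is stable whenever the stable inputs determine $f$.

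Write $L_{\mathsf u}(f)$ and $D_{\mathsf u}(f)$ for the minimum size and depth of such a formula. Write $L(f)$ and $D(f)$ for the same minima when hazards are allowed. For monotone functions, hazard-free complexity equals monotone complexity [IKL+]. Let $L_{\mathsf u}(n)$ be the maximum of $L_{\mathsf u}(f)$ over $n$-variable functions. Logarithms are to base 2 unless written $\ln$.

### Previous results

- Huffman [Huf] showed that the disjunction of all prime implicants is hazard-free. With the count of Chandra and Markowsky [CM], this gives size $O(\sqrt n\,3^n)$ and depth $n\log3+O(\log n)$. A hazard-free DNF must contain every prime implicant [Eic], and there can be $\Omega(3^n/n)$ of them (see [CM]).
- Ikenmeyer, Komarath and Saurabh [IKS] proved that the multiplexer with $n$ selector bits has hazard-free formula size exactly $2\cdot3^n-1$. Hardwiring a truth table gives $L_{\mathsf u}(n)\le2\cdot3^n-1$. To my knowledge this is the best previous upper bound.
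- The best known lower bound is the counting bound $(1-o(1))2^n/\log n$ [RS].
- London Arazi and Shpilka [LS] proved $L_{\mathsf u}(f)\le 2^{(1+o(1))n}$ for a *random* function, and asked for the asymptotics of $L_{\mathsf u}(n)$.
- For hazard-free *circuits*, Jukna [Juk] showed that the worst case is $\Theta(2^n/n)$.

As [IKS] point out, the multiplexer bound is optimal up to polynomial factors for ordinary circuits, ordinary formulas and hazard-free circuits. They leave open whether hazard-free formulas behave differently, with every function exponentially easier than the multiplexer.

### New results

We settle that question affirmatively. Put $p=\log(5/2)<1.322$.

**Theorem 1.** For every nonconstant $f:\{0,1\}^n\to\{0,1\}$:

- **(a)** $L_{\mathsf u}(f)=O\big(n^2(5/2)^n\big)$.
- **(b)** $f$ has a hazard-free conjunction of DNFs of size $O\big(n^5(5/2)^n\big)$, and $D_{\mathsf u}(f)\le pn+O(\log n)$.
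- **(c)** $L_{\mathsf u}(f)\le n^{O(1)}\min(|S|,|T|)^{p}$.

The second theorem bounds the cost of removing hazards.

**Theorem 2.** For every nonconstant $f$ on $n\ge2$ variables,
$$L_{\mathsf u}(f)\le 2^{\,n+O(\sqrt{n\log n})}\,L(f),\qquad D_{\mathsf u}(f)\le D(f)+n+O(\sqrt{n\log n}).$$
In particular, $L(f)=2^{o(n)}$ implies $L_{\mathsf u}(f)\le2^{n+o(n)}$.

**What remains open.** I do not determine the exact growth rate of $L_{\mathsf u}(n)$. The range for its base shrinks from $[2,3]$ to $[2,5/2]$. Section 5 gives two obstacles to proving that the base exceeds 2.

### The idea

Blomet and Égré [BE] show that a strict-tolerant inference $\Gamma\Rightarrow\Sigma$ is valid exactly when there is a *connecting formula* $\varphi$ with
$$\Gamma\models_{\mathsf K_3}\varphi\qquad\text{and}\qquad\varphi\models_{\mathsf{LP}}\Sigma .$$
This means that $\varphi=1$ whenever all premises equal 1, and $\varphi=0$ whenever all conclusions equal 0. They take $\varphi$ to be the Kleene disjunctive normal form of the premises. Milne [Mil] used a similar construction for interpolation.

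Condition (1) says that a hazard-free formula is a connecting formula between the implicants and the implicates of $f$. The construction of [BE] then gives Huffman's DNF, up to redundant terms.

Our construction is local. Fix $y\in T$ and keep, in each term of Huffman's DNF, only the literals that are false at $y$. The result is still 1 on all implicants, and it is 0 on the implicates that contain $y$. A conjunction of enough such formulas satisfies (1).

The local DNF computes the *hazard derivative* of [IKL+], and [LS] already obtain upper bounds by covering with derivatives. The worst-case saving comes from three further steps.

1. For implicates of dimension $b$, all terms longer than $b$ can be replaced by one cheap threshold test.
2. Over all base points $y$, there are at most $\binom nj2^{n-j}$ minimal terms of length $j$. This is $2^j$ times smaller than the obvious bound.
3. An implicate of dimension $b$ has $2^b$ usable base points, so only about a $2^{-b}$ fraction of the base points is needed.

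Up to polynomial factors, the resulting size is $\sum_j\binom nj2^{n-j}2^{-j}=(5/2)^n$.

## 2. Local connecting formulas

We identify subsets of $[n]$ with Boolean vectors. Thus $y\oplus E$ is $y$ with the coordinates in $E$ flipped.

A formula is *monotone* if it has no negated variables. For a monotone formula $g$ and $\lambda\in\{0,\mathsf u,1\}^n$,
$$g(\lambda)=1\iff g(\{i:\lambda_i=1\})=1,\qquad g(\lambda)=0\iff g(\{i:\lambda_i\ne0\})=0. \tag{2}$$
This holds because rounding $\mathsf u$ down to 0, or up to 1, commutes with $\min$ and $\max$.

For $y\in\{0,1\}^n$, let $\ell_i^y$ be the literal of $x_i$ that is false at $y$. For a ternary vector $\alpha$, put
$$\Delta(\alpha,y)=\{i:\ell^y_i(\alpha)=1\}=\{i:\alpha_i=1-y_i\}.$$
Then $y\oplus\Delta(\alpha,y)\in Q(\alpha)$.

For $y\in T$, let $\mathcal M(y)$ be the family of inclusion-minimal sets $E\subseteq[n]$ with $y\oplus E\in S$. All these sets are nonempty.

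The threshold tests are specified as follows.

**Definition.** A *$(q,t)$-guard system* consists of families $G_0,\dots,G_n$. Each $G_b$ contains at most $q$ monotone formulas in $n$ variables, each of size at most $t$, and satisfies:

- **(G1)** Every $g\in G_b$ accepts every set with more than $b$ elements.
- **(G2)** Every set with exactly $b$ elements is rejected by some $g\in G_b$.

The empty disjunction, which is the constant 0, is allowed as a guard.

For $y\in T$, $0\le b\le n$ and $g\in G_b$, define the *factor*
$$\Phi_{y,b,g}\;=\;g(\ell^y_1,\dots,\ell^y_n)\ \vee\bigvee_{\substack{E\in\mathcal M(y)\\ |E|\le b}}\ \bigwedge_{i\in E}\ell^y_i ,$$
omitting empty disjunctions.

**Lemma 3.**

1. Every factor equals 1 on every implicant.
2. Let $\beta$ be an implicate of dimension $b$, and let $g\in G_b$ reject $U(\beta)$. Then $\Phi_{y,b,g}(\beta)=0$ for all $y\in Q(\beta)$.

*Proof.* For part 1, let $\alpha$ be an implicant and put $\Delta=\Delta(\alpha,y)$. If $|\Delta|>b$, the guard evaluates to 1 by (G1) and (2).

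Suppose instead that $|\Delta|\le b$. Since $y\oplus\Delta\in Q(\alpha)\subseteq S$, the set $\Delta$ contains some $E\in\mathcal M(y)$. Then $|E|\le b$, so the term of $E$ occurs in the factor. All its literals equal 1 on $\alpha$.

For part 2, since $y\in Q(\beta)$, the literal $\ell_i^y$ equals $\mathsf u$ on $\beta$ when $i\in U(\beta)$, and equals 0 otherwise. By (2), the guard evaluates to 0.

No $E\in\mathcal M(y)$ is contained in $U(\beta)$, since that would give $y\oplus E\in Q(\beta)\subseteq T$. Hence every term contains a literal that equals 0 on $\beta$. ∎

Since $S\neq\emptyset$, part 1 also shows that every factor has at least one leaf.

## 3. Proof of Theorem 1

### Counting minimal terms

Let $P_j$ be the number of pairs $(y,E)$ with $y\in T$, $E\in\mathcal M(y)$ and $|E|=j$.

**Lemma 4.** $\displaystyle\sum_{j\ge1}j\,2^{1-j}P_j\le n\,|T|^p.$

*Proof.* To a pair $(y,E)$ counted by $P_j$, assign the $j$-dimensional subcube
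$$C=\{y\oplus E':E'\subseteq E\}.$$
By minimality of $E$, the only point of $S$ in $C$ is $w=y\oplus E$.

The subcube $C$ determines the pair. Indeed, $E$ is its set of free coordinates, $w$ is its unique point in $S$, and $y=w\oplus E$. So the assignment is injective.

Let $c_j(T)$ be the number of $j$-dimensional subcubes contained in $T$. The $j$ facets of $C$ that avoid $w$ all lie in $T$. Each $(j-1)$-dimensional subcube is a facet of at most $n$ subcubes. Double counting gives $jP_j\le n\,c_{j-1}(T)$.

It therefore suffices to prove, for every $T\subseteq\{0,1\}^n$, that
$$Z(T):=\sum_{j\ge0}2^{-j}c_j(T)\le|T|^p. \tag{3}$$
We use the standard induction for isoperimetric inequalities on the cube. For $n=0$ we have $Z(T)=|T|\in\{0,1\}$.

For $n\geq1$, let $T_0,T_1\subseteq\{0,1\}^{n-1}$ be the two sections of $T$ along the last coordinate. Let their sizes be $r\ge s$, in some order. The last coordinate of a subcube is 0, 1 or free, so
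$$Z(T)=Z(T_0)+Z(T_1)+\tfrac12Z(T_0\cap T_1)\le r^p+\tfrac32s^p .$$
Since $p\ge1$, the quantity $(r+s)^p-r^p$ is nondecreasing in $r$. At $r=s$ it equals $(2^p-1)s^p=\tfrac32s^p$. Hence $r^p+\tfrac32s^p\le(r+s)^p$, which proves (3). ∎

### Choosing the factors

**Proposition 5.** Given a $(q,t)$-guard system, some conjunction of factors is a hazard-free formula for $f$ of size at most
$$(1+n\ln3)\;q\,\big(2t\,|T|+n\,|T|^p\big).$$

*Proof.* Give the factor indexed by $(y,b,g)$ the weight $\omega=2^{-b}$. Let $W=\sum\omega\,|\Phi|$, summed over all indices. By Lemma 4,
$$
\begin{aligned}
W&\le q\sum_{b=0}^n2^{-b}\Big(t|T|+\sum_{j\le b}jP_j\Big)\\
&\le q\Big(2t|T|+\sum_{j\geq1}j\,2^{1-j}P_j\Big)\le q\big(2t|T|+n|T|^p\big).
\end{aligned}
$$

Say that a factor *covers* an implicate if it equals 0 there. By (G2) and Lemma 3, an implicate of dimension $b$ is covered by at least $2^b$ factors of weight $2^{-b}$. So every implicate is covered with total weight at least 1.

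We round this fractional cover by the greedy argument of Lovász [Lov] and Chvátal [Chv]. Suppose that $r\ge1$ implicates are still uncovered, and let $k(\Phi)$ be the number of them that $\Phi$ covers. Then
$$\sum\omega\,k(\Phi)\ge r\qquad\text{and}\qquad\sum\omega\,|\Phi|=W.$$
So some factor satisfies $|\Phi|\le Wk/r$, where $k=k(\Phi)$. Here $k\ge1$ because $|\Phi|\ge1$. Select this factor. Its size is at most
$$W\Big(\frac1r+\frac1{r-1}+\dots+\frac1{r-k+1}\Big),$$
and $r-k$ implicates remain.

There are at most $3^n$ implicates initially. Repeating the selection covers all of them with total size at most $W(1+\ln3^n)$.

The conjunction of the selected factors equals 0 on every implicate. By Lemma 3, it equals 1 on every implicant. ∎

### Choosing the guards

Partition $[n]$ into four blocks $I_1,\dots,I_4$, each of size at most $m=\lceil n/4\rceil$. A *profile* is a tuple $\mathbf b=(b_1,\dots,b_4)$ with $0\le b_r\le|I_r|$. Define the monotone DNF
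$$h_{\mathbf b}(z)=\bigvee_{r=1}^4\ \bigvee_{\substack{E\subseteq I_r\\|E|=b_r+1}}\ \bigwedge_{i\in E}z_i .$$
Its size is at most $n2^m$. It accepts a set $U$ exactly when $|U\cap I_r|>b_r$ for some $r$.

Consequently $h_{\mathbf b}$ accepts every set with more than $b_1+\dots+b_4$ elements. It rejects every set $U$ with $|U\cap I_r|=b_r$ for all $r$. At most $(m+1)^3$ profiles have a given sum.

Below we use $|T|\le2^n$, $|T|^p\le(5/2)^n$ and $2^{5/4}<5/2$.

**Part (a).** Let $G_b$ consist of one formula, the conjunction of all $h_{\mathbf b}$ whose profile has sum $b$. This is a guard system with $q=1$ and $t=(m+1)^3n2^m$. Proposition 5 gives size
$$O\big(n^52^{5n/4}+n^2(5/2)^n\big)=O\big(n^2(5/2)^n\big).$$

**Part (b).** Let $G_b$ be the set of all $h_{\mathbf b}$ whose profile has sum $b$. This is a guard system with $q=(m+1)^3$ and $t=n2^m$. Every factor is now a DNF, and Proposition 5 gives size $O\big(n^5(5/2)^n\big)$.

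By Kraft's inequality, formulas of depths $d_1,\dots,d_k$ can be joined by a tree of gates of one type with total depth $d\le\lceil\log\sum_i2^{d_i}\rceil$. Thus $2^d\le2\sum_i2^{d_i}$. Applying this at each of the three levels, a conjunction of DNFs of size $s$ can be arranged with depth at most $\log s+3$. This preserves ternary values because $\min$ and $\max$ are associative and commutative. The depth bound follows.

**Part (c).** Valiant [Val] proved that majority has monotone formulas of polynomial size. Fixing inputs gives such formulas for the functions "more than $b$ of the $n$ inputs are 1". These form a guard system with $q=1$ and $t=n^{O(1)}$. Hence $L_{\mathsf u}(f)\le n^{O(1)}|T|^p$.

De Morgan's laws hold in Kleene logic, so $L_{\mathsf u}(f)=L_{\mathsf u}(\neg f)$. The same bound therefore holds with $S$ in place of $T$. ∎

## 4. Proof of Theorem 2

A *conflict* between ternary vectors $\alpha$ and $\beta$ is a coordinate $i$ with $\{\alpha_i,\beta_i\}=\{0,1\}$. We use two known characterizations.

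- **The ordinary game [KW].** Alice receives $a\in S$, Bob receives $a'\in T$, and they must find a coordinate where the two points differ. The minimum number of leaves of a deterministic protocol is $L(f)$, and the minimum depth is $D(f)$.
- **The hazard-free game [IKS].** Alice receives an implicant $\alpha$, Bob receives an implicate $\beta$, and they must find a conflict. The corresponding minima are $L_{\mathsf u}(f)$ and $D_{\mathsf u}(f)$.

We reduce the second game to the first. The players resolve their inputs to Boolean points that agree on every block of coordinates without a conflict. They use parity checks, as in coding for memories with defective cells [KT].

**Lemma 6.** Let $k\ge1$ and $0\le b\le k$. There is a list of $3k$ matrices in $\mathbb F_2^{b\times k}$ such that, for each $b$-element set $U\subseteq[k]$, the columns indexed by $U$ are linearly independent in some listed matrix.

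*Proof.* A uniformly random $b\times b$ matrix is invertible with probability $\prod_{i=1}^b(1-2^{-i})>1/4$. So a list of $3k$ independent random matrices fails for some $U$ with probability at most $2^k(3/4)^{3k}<1$. ∎

Let $m=\lceil\sqrt{n\log n}\,\rceil$. Partition $[n]$ into $\lceil n/m\rceil$ nonempty blocks of size at most $m$, and fix the lists of Lemma 6 in advance.

**Stage 1.** For each block $I$, of size $k$, the players do the following.

1. Let $b$ be the dimension of $\beta_I$. Bob chooses a listed matrix $H$ whose columns indexed by $U(\beta_I)$ are independent. Then $H$ maps $Q(\beta_I)$ bijectively onto $\mathbb F_2^b$. He sends $b$ and the index of $H$, using $O(\log m)$ bits.
2. Bob sends the unique $y\in Q(\beta_I)$ with $Hy=0$. This takes $k-b$ bits, since $|\ker H|=2^{k-b}$.
3. Alice sets $a_I=y\oplus\Delta(\alpha_I,y)\in Q(\alpha_I)$. She sends $Ha_I$, using $b$ bits.
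4. Bob lets $a'_I$ be the unique point of $Q(\beta_I)$ with $Ha'_I=Ha_I$.

We claim that $a_I=a'_I$ if $I$ contains no conflict. Take $i\in I$ with $\beta_i\ne\mathsf u$. Then $y_i=\beta_i$, and $\alpha_i\neq1-y_i$ because $i$ is not a conflict. So $a_i=y_i=\beta_i$. Thus $a_I\in Q(\beta_I)$, and uniqueness in step 4 proves the claim.

**Stage 2.** Alice now holds $a\in Q(\alpha)\subseteq S$, and Bob holds $a'\in Q(\beta)\subseteq T$. They run an ordinary protocol for $f$ and find a coordinate where $a$ and $a'$ differ. By the claim, the block $I$ containing this coordinate has a conflict.

**Stage 3.** Alice sends $\alpha_I$, and Bob names a conflict in $I$. This takes $O(m)$ bits.

Stages 1 and 3 together use at most
$$n+O\big((n/m)\log m+m\big)=n+O(\sqrt{n\log n})$$
bits. Using a protocol with $L(f)$ leaves in Stage 2 gives the size bound. Using one of depth $D(f)$ gives the depth bound. ∎

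## 5. Obstacles to a lower bound above base 2

By Theorem 2, if $L_{\mathsf u}(f)\ge2^{(1+\varepsilon)n}$, then $L(f)\ge2^{\varepsilon n-o(n)}$. An explicit example with base above 2 would therefore give an exponential lower bound for unrestricted formulas.

The second obstacle applies to non-explicit functions as well. The multiplexer lower bound of [IKS] reduces a matrix of high rank to the hazard-free game.

Say that a 0/1 matrix $R$ *reduces* to the game of $f$ if its rows $r$ can be assigned implicants $\alpha^r$, its columns $s$ can be assigned implicates $\beta^s$, and there is a labeling $\lambda:[n]\to\{0,1\}$ with the following property. Every conflict $i$ between $\alpha^r$ and $\beta^s$ satisfies $\lambda(i)=R(r,s)$.

**Proposition 7.** If $R$ reduces to the game of an $n$-variable function, then $R$ has rank at most $2n\,2^n$ over every field.

The multiplexer has $n+2^n$ variables, so this is consistent with [IKS]. The proof builds a decomposition of the kind used in the rank method of Razborov [Raz] and Gál [Gál].

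*Proof.* Given an implicant $\alpha$ and an implicate $\beta$, obtain Boolean points $a$ and $b$ from them by replacing each $\mathsf u$ with 0. Let $c=a\vee b$ coordinatewise, and put
$$C_0=\{i:\alpha_i=0,\ \beta_i=1\},\qquad C_1=\{i:\alpha_i=1,\ \beta_i=0\}.$$
Then $c\oplus C_0\in Q(\alpha)\subseteq S$ and $c\oplus C_1\in Q(\beta)\subseteq T$.

Walk from $c\oplus C_0$ to $c$ by flipping the coordinates of $C_0$ in increasing order. Continue to $c\oplus C_1$ by flipping those of $C_1$ in increasing order.

For $e\in\{0,1\}$ and $i\in C_e$, let $M_{i,e}(\alpha,\beta)$ be the value of $f$ just before the flip of $i$ minus its value just after. For $i\notin C_e$, let it be 0. Telescoping gives $\sum_{i,e}M_{i,e}(\alpha,\beta)=1$.

Since $M_{i,e}$ vanishes unless $i$ is a conflict,
$$R(r,s)=\sum_{i:\lambda(i)=1}\big(M_{i,0}+M_{i,1}\big)(\alpha^r,\beta^s).$$
Both $c$ and $C_0$ depend on $\beta$ only through $b$. So $M_{i,0}$ has at most $2^n$ distinct columns. Likewise $M_{i,1}$ has at most $2^n$ distinct rows. Hence $R$ is a sum of at most $2n$ matrices of rank at most $2^n$. ∎

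## 6. Shorter connecting formulas

Theorem 1 also shortens the connecting formulas of [BE] and the interpolants of [Mil].

An inference $\Gamma\Rightarrow\Sigma$ is $\mathsf{ST}$-valid if no Kleene valuation makes all of $\Gamma$ equal to 1 and all of $\Sigma$ equal to 0. We use the sharpening lemma of [BE]: if a formula has a Boolean value, it keeps that value when variables equal to $\mathsf u$ are given Boolean values.

**Corollary 8.** Let $\Gamma\Rightarrow\Sigma$ be $\mathsf{ST}$-valid, and suppose that $\Gamma$ and $\Sigma$ share $n$ variables. There is a formula $\varphi$ with $\Gamma\models_{\mathsf K_3}\varphi$ and $\varphi\models_{\mathsf{LP}}\Sigma$ that is either a Boolean constant or has size $O(n^2(5/2)^n)$ and uses only shared variables.

*Proof.* Let $S$ consist of the Boolean assignments to the shared variables that extend to a valuation making all of $\Gamma$ equal to 1. Let $\varphi$ be the formula of Theorem 1(a) for the indicator of $S$. If that indicator is constant, let $\varphi$ be this constant.

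Take a valuation $v$, and let $\alpha$ be its restriction to the shared variables. If $v$ makes all of $\Gamma$ equal to 1, sharpening gives $Q(\alpha)\subseteq S$. Hence $v(\varphi)=1$.

Now suppose that $v$ makes all of $\Sigma$ equal to 0, and that some $z$ lies in $Q(\alpha)\cap S$. Use $z$ on the shared variables, a witness for $z\in S$ on the other variables of $\Gamma$, and $v$ on all remaining variables. This valuation makes all of $\Gamma$ equal to 1. By sharpening, it makes all of $\Sigma$ equal to 0, which contradicts $\mathsf{ST}$-validity. So $Q(\alpha)\cap S=\emptyset$, and $v(\varphi)=0$. ∎
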